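\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\usepackage{hyperref}

\begin{document}
\title[Bosons on an algebraic curve]
{Additive and charged bosons on an algebraic curve.
A short proof of Takhtajan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takhtajan proved that the Ward identities for additive multi-valued functions
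on an algebraic curve in characteristic zero determine a unique expectation
value functional, for both additive and charged bosons, and found a Gaussian
formula for it. We derive the whole result from the residue theorem and the
Riemann--Roch theorem by means of one short lemma. A triangular substitution
turns the functional into the constant term of a polynomial, and the formula
follows from a differential equation in one variable. The proof uses neither
the algebraic de Rham theorem, nor the representation on the dual Fock space,
nor symplectic bases.

Bibliography: 11 titles.
\end{abstract}
\maketitle

\section{Introduction}

On a compact Riemann surface of positive genus, the principal parts of a
meromorphic function cannot be prescribed at will, but those of an abelian
integral of the second kind can. The underlying theory of differentials was put
in algebraic form by Chevalley \cite{Chevalley} and Eichler \cite{Eichler}, and
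questions about principal parts are conveniently expressed in terms of ad\`eles
\cite{Serre}. Kazhdan and Witten brought this language into quantum field
theory (see \cite{Witten} and the account in \cite{T}). In their approach the
correlation functions on a curve $X$ are the values of a linear functional on
an adelic Fock space, constrained by Ward identities.

For bosons in positive genus, the Ward identities coming from rational
functions have many solutions \cite{Witten}. Takhtajan \cite{T0,T} removed the
ambiguity by admitting abelian integrals as symmetries. His theory, over a
field $k$ of characteristic zero, has three ingredients.
\begin{itemize}
\item A Fock space $\cF_X$, on which the ad\`eles of $X$ act with Heisenberg
commutation relations, and its charged version $\cB_X$.
\item A space $\cA$ of ad\`eles, called additive functions, attached to a
non-special divisor on $X$.
\item The Ward identities $\langle\bm a\cdot w\rangle=0$, imposed for all
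$a\in\cA$ and all vectors $w$ of the Fock space.
\end{itemize}
The main result \cite[Theorems 6 and 7]{T} is that these identities have
exactly one normalized solution, given by an explicit Gaussian vector.

We know of two earlier proofs, both in \cite{T}. The first begins with the
algebraic de Rham theorem and a symplectic basis of $H^1_{\mathrm{dR}}(X)$
(Theorem 4 there; see also \cite{KT}). It then describes the differentials with
zero $a$-periods (Proposition 1) and obtains a reciprocity law and partial
fraction expansions (Lemma 3.1). Finally it passes to the contragredient
representation on a completed dual space and solves an infinite compatible
system of differential equations. The second proof \cite[\S5.3]{T}, due to the
referee of that paper, is the closest to ours. It identifies the reason for
existence and uniqueness: $\cA$ is isotropic and, together with the regular
ad\`eles, spans all ad\`eles. It takes these two facts from the first proof,
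and concludes by a lemma on Weyl algebras, which rests on a calculation in an
adapted symplectic basis. It does not give the Gaussian vector and does not
treat charges. For recent work on coinvariants of Heisenberg algebras in other
settings, see \cite{FKP,Tarasca}.

Our observation is that the two facts can be read off from the first Laurent
coefficients of the generators of $\cA$, with no de Rham theory, and that they
give the entire theorem, including the formula and the charges, by a
calculation with polynomials. The two devices in that calculation are standard.
One is the leading-term argument of Poincar\'e--Birkhoff--Witt type, by which a
Fock module is free over the symmetric algebra of any complementary isotropic
subspace (see \cite[\S1]{BL} for the finite-dimensional statement). The other
is the computation of Gaussian moments from a one-variable generating function
by polarization, familiar from the Isserlis--Wick formula (see \cite{Janson}
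for background).

The paper is arranged as follows. Section \ref{Basic} states the classical
theorems that we use. Section \ref{Calculus} constructs $\cA$ and proves its
two properties (Lemma \ref{main lemma}). Sections \ref{Local} and \ref{Fock}
recall the definitions from \cite{T} needed to state the result. Section
\ref{Bosons} contains Theorem \ref{main} and its proof, which treats additive
and charged bosons together. Section \ref{Inv} covers the extensions indicated
in \cite{T}. No result of \cite{T} is assumed.

\section{Basic Facts}\label{Basic}

\subsection{Definitions}
Let $X$ be a smooth irreducible projective curve of genus $g$ over an
algebraically closed field $k$ of characteristic zero, and let $F=k(X)$. We
denote by $F_P\supset\OO_P\supset\pp_P$ the completion of $F$ at $P\in X$, its
valuation ring and its maximal ideal. An ad\`ele is a family $x=\{x_P\}$ with
$x_P\in F_P$ for all $P$ and $x_P\in\OO_P$ for almost all $P$. In the space
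$\A_X$ of ad\`eles and in the space of rational differentials, a divisor
$D=\sum n_PP$ defines the subspaces
\begin{align*}
\A_X(D)&=\{x:\ord_Px_P\geq-n_P\text{ for all }P\},\\
\Omega^1(D)&=\{\omega:\ord_P\omega\geq-n_P\text{ for all }P\}.
\end{align*}
We put $\bO_X=\A_X(0)$ and embed $k\subset F$ in $\A_X$ diagonally. The form
\[
c_X(x,y)=-\sum_{P\in X}\Res_P(x_P\,dy_P),\qquad x,y\in\A_X,
\]
is skew-symmetric, and $\bO_X$ is isotropic for it.

\subsection{Residues and the Riemann--Roch theorem}
We use two theorems from \cite[Ch.~II]{Serre}. The residue theorem says that
the residues of a rational differential add up to zero. The Riemann--Roch
theorem, with duality, says that for every divisor $D$
\[
\dim\A_X/(F+\A_X(D))=\dim\Omega^1(-D)=\dim(F\cap\A_X(D))-\deg D+g-1.
\]
An effective divisor $D$ is \emph{non-special} if $\Omega^1(-D)=0$. If such a
divisor has degree $g$, then
\begin{equation}\label{RR}
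F+\A_X(D)=\A_X,\qquad F\cap\A_X(D)=k.
\end{equation}
For $g\geq1$, the theorem applied to $-2D$ also gives
$\dim\Omega^1(2D)=3g-1$.

\section{Integral Calculus}\label{Calculus}

Fix a non-special divisor $D=P_1+\dots+P_g$ with distinct points, and a
uniformizer $t_j$ at each $P_j$. For $1\leq i\leq g$ there is a unique
$\omega_i\in\Omega^1(2D)$ with
\[
\omega_i=\bigl(\delta_{ij}t_j^{-2}+O(t_j)\bigr)dt_j
\quad\text{at }P_j,\qquad j=1,\dots,g.
\]
Indeed, the coefficients of $t_j^{-2}dt_j$, $t_j^{-1}dt_j$ and $dt_j$ define a
map $\Omega^1(2D)\to k^{3g}$ with kernel $\Omega^1(-D)=0$. Its image has
dimension $3g-1$, so it is the whole hyperplane on which the residues add up to
zero.

Integrating $\omega_i$ term by term at every point, with arbitrary constants of
integration, we get an ad\`ele $\eta_i$. It is regular away from $P_i$, and
\begin{equation}\label{eta}
\eta_i=-\delta_{ij}t_j^{-1}+\mathrm{const}+O(t_j^2)\quad\text{at }P_j.
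\end{equation}

\begin{definition}[{\cite[Example 1]{T}}]
The space of \emph{additive functions} is
\[
\cA=\cA(X,D)=F+k\eta_1+\dots+k\eta_g\subset\A_X.
\]
For $g=0$ this means $D=0$ and $\cA=F$.
\end{definition}

\begin{lemma}\label{main lemma}\mbox{}
\begin{itemize}
\item[(i)] $c_X(a,b)=0$ for all $a,b\in\cA$.
\item[(ii)] $\cA+\bO_X=\A_X$ and $\cA\cap\bO_X=k$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\in F$ and $b\in\cA$ the differential $f\,db$ is rational, so
$c_X(f,b)=0$ by the residue theorem. The expansions \eqref{eta} have at most
simple poles and no linear terms, so $\eta_i\,d\eta_l$ has zero residue at
every point, for all $i$ and $l$. This proves (i).

By \eqref{eta}, the $\eta_i$ form a basis of $\A_X(D)/\bO_X$. Hence
$\cA+\bO_X=F+\A_X(D)=\A_X$ by \eqref{RR}. If $f+\sum z_i\eta_i\in\bO_X$ with
$f\in F$ and $z_i\in k$, then $f\in F\cap\A_X(D)=k$, and therefore all $z_i$
vanish. This proves (ii).
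\end{proof}

\section{Local Theory}\label{Local}

Part (ii) of the lemma says that an additive function may have any principal
parts, and that they determine it up to a constant. For each $P\in X$ and
$n\geq1$, choose $\eta_P^{(n)}\in\cA$ with a pole of order exactly $n$ at $P$
and no other pole. Let $v_P^{(n)}\in F_P$ be its component at $P$. We regard
elements of $F_P$ as ad\`eles vanishing away from $P$.

The $v_P^{(n)}$, $n\geq1$, are a basis of a complement $V_P$ to $\OO_P$ in
$F_P$. It is isotropic, because
\[
c_X(v_P^{(m)},v_P^{(n)})=c_X(\eta_P^{(m)},\eta_P^{(n)})=0.
\]
The \emph{constant term} $f(0)$ of $f\in F_P$ is its component in $k$ with
respect to $F_P=V_P\oplus k\oplus\pp_P$. For a uniformizer $t\in F_P$ we have
$c_X(t^m,t^{-n})=m\delta_{mn}$, so $c_X$ identifies $\pp_P$ with the dual of
$F_P/\OO_P\simeq V_P$. We define $u_P^{(m)}\in\pp_P$ by
$c_X(u_P^{(m)},v_P^{(n)})=\delta_{mn}$.

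\begin{remark}
In \cite{T} the $\eta_P^{(n)}$ are normalized with the help of special
uniformizers at all points of $X$. We need no normalization: what follows holds
for every choice of the $\eta_P^{(n)}$.
\end{remark}

\section{Global Theory}\label{Global}

\subsection{The Fock spaces}\label{Fock}
Put $V=\bigoplus_PV_P$. Then $\A_X=V\oplus\bO_X$, and both summands are
isotropic. Write $x_-$ for the component of $x\in\A_X$ in $V$. Let $\Div_0(X)$
be the group of divisors of degree zero, and put $x(E)=\sum n_Px_P(0)$ for
$E=\sum n_PP\in\Div_0(X)$.

\begin{definition}[{\cite[\S\S4--5]{T}}]
The Fock spaces of \emph{additive} and of \emph{charged bosons} are
\[
\cF_X=\Sym V=k\bigl[v_P^{(n)}:P\in X,\ n\geq1\bigr],\qquad
\cB_X=\bigoplus_{E\in\Div_0(X)}e_E\otimes\cF_X.
\]
For $x\in\A_X$, let $\partial_x$ be the derivation of $\cF_X$ with
$\partial_xv=c_X(x,v)$ for $v\in V$, and put
\begin{equation}\label{action}
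\rho_E(x)p=x_-\,p+\partial_xp-x(E)\,p,\qquad p\in\cF_X.
\end{equation}
The ad\`ele $x$ acts by $\bm x\cdot p=\rho_0(x)p$ on $\cF_X$, and by
$\bm x\cdot(e_E\otimes p)=e_E\otimes\rho_E(x)p$ on $\cB_X$.
\end{definition}

Constants act by zero, since $\deg E=0$. As $V$ and $\bO_X$ are isotropic, we
have the Heisenberg relations
\begin{equation}\label{CCR}
[\rho_E(x),\rho_E(y)]=c_X(x,y_-)+c_X(x_-,y)=c_X(x,y).
\end{equation}

A formal series $\Omega$ in the $u_P^{(n)}$ defines a functional
$p\mapsto(\Omega,p)$ on $\cF_X$: replace each $u_P^{(n)}$ by
$\partial/\partial v_P^{(n)}$, apply the result to $p$, and evaluate at the
origin. For $v=\sum z_P^{(n)}v_P^{(n)}\in V$ and a formal variable $s$, this
gives
\begin{equation}\label{pairing}
(\Omega,e^{sv})=\Omega\big|_{u_P^{(n)}=sz_P^{(n)}}\in k[[s]].
\end{equation}
Here and below, linear maps are applied to series in $s$ coefficientwise. The
symbol $q^E\otimes\Omega$ stands for the functional on $\cB_X$ that sends
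$e_E\otimes p$ to $(\Omega,p)$ and vanishes on the other summands.

\subsection{Additive and charged bosons on $X$}\label{Bosons}

\begin{theorem}[Takhtajan]\label{main}
Put $c_{PQ}^{(mn)}=-\Res_Q\bigl(\eta_P^{(m)}d\eta_Q^{(n)}\bigr)$.
\begin{itemize}
\item[(i)] Exactly one linear functional on $\cF_X$ satisfies
$\langle1\rangle=1$ and $\langle\bm a\cdot w\rangle=0$ for all $a\in\cA$,
$w\in\cF_X$. It is the pairing with
\[
\Omega_X=\exp\Bigl\{-\frac12\sum_{m,n\geq1}\sum_{P,Q\in X}
c_{PQ}^{(mn)}u_P^{(m)}u_Q^{(n)}\Bigr\}.
\]
\item[(ii)] Exactly one linear functional on $\cB_X$ satisfies
$\langle e_E\otimes1\rangle=1$ for all $E\in\Div_0(X)$ and
$\langle\bm a\cdot w\rangle=0$ for all $a\in\cA$, $w\in\cB_X$. It is the
pairing with $\hat\Omega_X=\sum_Eq^E\otimes\Omega_E$, where
\[
\Omega_E=\exp\Bigl\{\sum_{n\geq1}\sum_{P\in X}
\eta_P^{(n)}(E)\,u_P^{(n)}\Bigr\}\,\Omega_X.
\]
\end{itemize}
\end{theorem}

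\begin{proof}
The ad\`eles preserve each summand of $\cB_X$, and (i) concerns the summand
$E=0$. So we fix $E$ and show that $(\Omega_E,\,\cdot\,)$ is the one and only
functional $\ell$ on $\cF_X$ with
\begin{equation}\label{Ward}
\ell(1)=1,\qquad\ell\circ\rho_E(a)=0\quad\text{for all }a\in\cA.
\end{equation}

\emph{Existence and uniqueness.} By Lemma \ref{main lemma}(ii), every $v\in V$
equals $a_-$ for some $a\in\cA$, unique up to a constant. Thus
$\hat v=\rho_E(a)$ is well defined and linear in $v$. The operators $\hat v$
commute, by Lemma \ref{main lemma}(i) and \eqref{CCR}, so there is a linear map
\[
T:\cF_X\to\cF_X,\qquad T(1)=1,\quad
T(v_1\cdots v_n)=\hat v_1\cdots\hat v_n\,1\quad(v_i\in V).
\]
By \eqref{action}, $T(p)$ is $p$ plus terms of lower degree. Hence $T$ is
bijective. Since $\hat v\,T(p)=T(vp)$, the conditions \eqref{Ward} say
precisely that $\ell\circ T$ sends $1$ to $1$ and kills all products $vp$ with
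$v\in V$, $p\in\cF_X$. In other words, $\ell\circ T$ is evaluation at the
origin. So \eqref{Ward} has exactly one solution, namely
$\ell(p)=(T^{-1}p)(0)$.

\emph{The formula.} Take $v=\sum z_P^{(n)}v_P^{(n)}\in V$ and
$a=\sum z_P^{(n)}\eta_P^{(n)}$, so that $a_-=v$. Put $G(s)=\ell(e^{sv})$.
Applying $\ell$ to
\[
\rho_E(a)\,e^{sv}=\bigl(v+s\,c_X(a,v)-a(E)\bigr)e^{sv}
\]
gives $G'=\bigl(a(E)-s\,c_X(a,v)\bigr)G$. As $G(0)=1$, we obtain
\begin{equation}\label{Gauss}
\ell(e^{sv})=\exp\Bigl\{s\,a(E)-\frac{s^2}{2}\,c_X(a,v)\Bigr\}.
\end{equation}
By definition $c_X(\eta_P^{(m)},v_Q^{(n)})=c_{PQ}^{(mn)}$, so \eqref{pairing}
shows that the right side is $(\Omega_E,e^{sv})$. Thus $\ell$ and
$(\Omega_E,\,\cdot\,)$ agree on all powers $v^n$, $v\in V$. In characteristic
zero these powers span $\Sym V$.
\end{proof}

\begin{remark}
The symmetry of the coefficients $c_{PQ}^{(mn)}$ did not have to be checked.
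It follows from the theorem: the Ward identity on $\cF_X$ with
$a=\eta_P^{(m)}$ and $w=v_Q^{(n)}$ reads
$\langle v_P^{(m)}v_Q^{(n)}\rangle=-c_{PQ}^{(mn)}$. Hence
$c_{PQ}^{(mn)}=c_{QP}^{(nm)}$, which is the reciprocity law of
\cite[Lemma 3.1]{T}.
\end{remark}

\begin{remark}
For $E=0$, the map $T$ carries the ideal generated by the $f_-$, $f\in F$, onto
$F\cdot\cF_X$. Therefore
\[
\cF_X/F\cdot\cF_X\simeq\Sym\bigl(\A_X/(F+\bO_X)\bigr)=\Sym H^1(X,\OO_X).
\]
This recovers the description in \cite[\S5.3]{T} of the ambiguity left by
rational functions alone.
\end{remark}

\subsection{Invariant formulation}\label{Inv}
Sections \ref{Local}--\ref{Bosons} use nothing about $\cA$ except Lemma
\ref{main lemma}. Thus for any subspace with those two properties the
conditions \eqref{Ward} have a unique solution, given by the basis-free formula
\eqref{Gauss} with $v=a_-$. This covers the extensions of the theorem mentioned
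in \cite{T}.

\smallskip
\emph{Other Lagrangian subspaces.} Let $\cA\supset F$ be a subspace of $\A_X$
with $\cA\cap\bO_X=k$ such that $d\cA$ consists of rational differentials.
Suppose, as in \cite[\S5.3]{T}, that $d\cA/dF$ is Lagrangian for the form
$(da,db)\mapsto-c_X(a,b)$ and is mapped isomorphically onto $\A_X/(F+\bO_X)$ by
$da\mapsto a$. These hypotheses contain both parts of the lemma.

\smallskip
\emph{Currents.} Let $\g$ be a semi-simple Lie algebra, and give the vector
space $\g\otimes\A_X$ the product of the Killing form and $c_X$. Tensoring the
lemma with $\g$, we see that $\g\otimes\cA$ is isotropic and projects onto
$\g\otimes V$. The kernel is $\g\otimes k$, which acts by zero on
$\Sym(\g\otimes V)$. The proof of existence, uniqueness and \eqref{Gauss}
applies unchanged, with $E=0$.

\smallskip
\emph{Multiple points and other fields of constants.} Let $k$ be any field of
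characteristic zero, and let $X$ be geometrically irreducible. Now
$F_P\simeq k(P)((t))$, and residues and constant terms are followed by the
trace from $k(P)$ to $k$. Let $D=\sum m_jP_j$ be non-special of degree
$g\geq1$, and put $D'=\sum P_j$. The coefficients of $t_j^r\,dt_j$ for
$-m_j-1\leq r<m_j$ embed $\Omega^1(D+D')$, of dimension $2g+\deg D'-1$, in a
space of dimension $2g+\deg D'$. The image is again the hyperplane given by the
residue theorem. Hence $\A_X(D)/\bO_X$ has a basis represented by ad\`eles
$\eta_1,\dots,\eta_g$ such that each $d\eta_i$ is rational and $\eta_i$ has no
terms $t_j,\dots,t_j^{m_j}$ at $P_j$. All residues of $\eta_i\,d\eta_l$ then
vanish, and the lemma is proved as before; for $g=0$ one again takes $\cA=F$.
In Section \ref{Local} one chooses, for each $P$ and $n$, additive functions
whose leading coefficients form a basis of $k(P)$ over $k$. The rest of the
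argument is the same.

\end{document}
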